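\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\def\eoe{\unskip\ \hglue0mm\hfill$\diamond$\smallskip\goodbreak}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\PPhi}{\mathbf{\Phi}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\toto}{\rightrightarrows}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
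\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Groupoid equivariant prequantization in finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D.~Krepski proved that a prequantization of a pre-Hamiltonian space by Dixmier-Douady bundles yields a central extension and an equivariant circle bundle, as in the work of C.~Laurent-Gengoux and P.~Xu, provided the Dixmier-Douady bundle is trivial over the unit space. We replace this by a necessary and sufficient condition, valid in every rank and for every quasi-presymplectic groupoid. A prequantization class is realized by a $\U(n)$-extension and an equivariant $\U(n)$-bundle with prescribed curvature forms if and only if its restriction to the units is the class of an Azumaya bundle of degree $n$. We classify the realizations. For exact groupoids whose unit space has finitely generated second homology, every prequantization is thus realized in some finite rank. The condition is sharp for each quasi-symplectic groupoid with connected unit space, even if one is free to change the prequantization. In particular the two existing definitions are inequivalent, already for compact Hamiltonian spaces of compact symplectic groupoids, and no fixed rank suffices.
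\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Ordinary and group-valued moment maps are both instances of Hamiltonian actions of quasi-symplectic groupoids \cite{BCWZ,Xu}. In this setting a Lie groupoid $\GG=(G_1\toto G_0)$, carrying forms $\omega\in\Omega^2(G_1)$ and $\eta\in\Omega^3(G_0)$, acts along a map $\Phi:X\to G_0$ on a manifold with a $2$-form $\omega_X$. The three forms make up a relative $3$-cocycle $\varpi=(\omega_X,\omega\oplus\eta)$ for the morphism $\PPhi:\GG\ltimes X\to\GG$.

There are two definitions of prequantization for such data. Laurent-Gengoux and Xu \cite{LGX} ask for an $S^1$-central extension $R$ of $\GG$ and an $R$-equivariant circle bundle $L\to X$, with connection data whose curvature is $\varpi$. This forces $\GG$ to be \emph{exact}, meaning that $\eta$ is exact. Krepski \cite{K}, building on Meinrenken's work \cite{Me}, asks for a relative Dixmier-Douady bundle (DD-bundle) whose class $c\in H^3(\PPhi;\ZZ)$ lifts $[\varpi]$. He compares the two in \cite[Theorem 4.7]{K}: if the DD-bundle is trivial over $G_0$, then $R$ and $L$ exist, and the equivariant curvature class of $L$ is the expected one. To our knowledge this is the strongest comparison available. Exactness of $\eta$, however, only makes $c|_{G_0}$ vanish in real cohomology, so the theorem does not cover all prequantizations over exact groupoids.

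Our main result, Theorem \ref{t:main}, has no triviality hypothesis. Let $\calA\to G_0$ be a bundle of $n\times n$ matrix algebras. In Definition \ref{d:structure} we allow $R$ to be an extension of $\GG$ by the unitary groups of $\calA$, and $L$ to be a $\U(n)$-bundle, and we keep the curvature equations of \cite{LGX}. We prove that a prequantization class $c$ is realized by such a structure if and only if
\[
c|_{G_0}=\DD(\calA),
\]
and that the realizations, up to isomorphism and twisting by circle bundles on $G_0$, form a torsor for $H^2(\PPhi;\RR)/H^2(\PPhi;\ZZ)$. The groupoid need not be proper. The case $n=1$ contains Krepski's theorem, upgrades its identity of cohomology classes to an identity of forms, and supplies the converse. If $H_2(G_0;\ZZ)$ is finitely generated, it follows that a structure of finite rank exists precisely when $\eta$ is exact and $X$ is prequantizable (Corollary \ref{c:exact}).

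One might hope to avoid higher rank by choosing a better prequantization, at least when the usual non-degeneracy conditions hold. Theorem \ref{t:sharp} rules this out. For every quasi-symplectic groupoid with connected unit space, and every integral lift $\ell$ of $[\omega\oplus\eta]$, we construct a prequantizable Hamiltonian space \emph{all} of whose prequantization classes restrict to $\ell|_{G_0}$. Hence the definitions of \cite{LGX} and \cite{K} single out the same Hamiltonian spaces if and only if every such lift vanishes on $G_0$ (Corollary \ref{c:sharp}). Example \ref{eg:compact} gives, for each $m$, a compact symplectic manifold acted on by a compact symplectic groupoid for which structures exist and all have rank divisible by $m$.

Several ingredients come from earlier work. The relation between central extensions and gerbes trivialized over the units is due to Behrend and Xu \cite{BX}. The description of connections by cochains goes back to Cheeger and Simons \cite{CS} and Hopkins and Singer \cite{HS}, and was developed for groupoids in \cite{LM,KW}. We use Murray's lifting gerbe \cite{Mu}, together with the principle that torsion gerbes have modules of finite rank \cite{BCMMS}, which rests on a theorem of Serre \cite{Gr}. A torsion Dixmier-Douady obstruction also appears in the work of Savelyev and Shelukhin on Hamiltonian fibrations \cite{SS}, and our compact examples are built from such fibrations.

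Section \ref{s:prelim} fixes notation, and Section \ref{s:cochains} collects what we need about cochains and DD-classes. In Section \ref{s:prequant} we define structures of rank $n$ and prove Theorem \ref{t:main}. Section \ref{s:sharp} contains the construction of Hamiltonian spaces and the examples.

\section{Preliminaries and notation}\label{s:prelim}

Manifolds are finite dimensional, Hausdorff and second countable. We identify $\TT=\RR/\ZZ$ with $S^1$. Connection forms on circle bundles are real and have integral $1$ over the fibres. Pullbacks along evident projections are often omitted.

\subsection{Lie groupoids and double complexes}

We use the simplicial conventions of \cite{K}. Thus $\partial_0=s$ and $\partial_1=t$ on $G_1$, the face maps $\partial_0,\partial_1,\partial_2$ send $(g,g')\in G_2$ to $g',gg',g$, and $\partial=\sum(-1)^i\partial_i^*$. Let $C^*$ denote differential forms, or smooth singular cochains with coefficients in $\ZZ$, $\RR$ or $\TT$. The complex $C^i(\GG)=\bigoplus_{p+q=i}C^p(G_q)$ has differential $\delta=(-1)^qd+\partial$. The component of a total cochain $h$ on $G_q$ is written $h_q$. Forms are regarded as $\RR$- or $\TT$-valued cochains by integration. By shrinking simplices one sees that a form of positive degree is determined by its $\TT$-valued cochain.

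For a $\GG$-space $\Phi:X\to G_0$, the relative complex is
\[
C^i(\PPhi)=C^{i-1}(\GG\ltimes X)\oplus C^i(\GG),\qquad \sD(k,h)=(-\delta k-\PPhi^*h,\ \delta h).
\]
There are chain maps $C^*(\PPhi)\to C^*(\GG)\to C^*(G_0)$, and $c|_{G_0}$ denotes the image of a class $c$.

Given a surjective submersion $Q\to G_0$, let $\GG[Q]\toto Q$ be the pullback groupoid, with arrows $Q\times_{G_0}G_1\times_{G_0}Q$. It acts on $X[Q]=Q\times_{G_0}X$, which gives a morphism $\PPhi[Q]$, and it contains the subgroupoid $\bQ=(Q\times_{G_0}Q\toto Q)$. By Morita invariance of cohomology \cite{Be} and the five lemma, pullback gives isomorphisms
\begin{equation}\label{eq:morita}
H^*(\PPhi)\cong H^*(\PPhi[Q]),\qquad H^*(G_0)\cong H^*(\bQ)
\end{equation}
for all of our coefficients. Under them, restriction to $G_0$ becomes restriction to $\bQ$.

\subsection{Quasi-symplectic groupoids and Hamiltonian actions}\label{ss:qs}

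A \emph{quasi-presymplectic groupoid} is a Lie groupoid with a $\delta$-closed form $\omega\oplus\eta\in\Omega^2(G_1)\oplus\Omega^3(G_0)$. A \emph{pre-Hamiltonian space} $(X,\omega_X,\Phi)$ is a $\GG$-space with a $2$-form such that
\[
\varpi=(\omega_X,\omega\oplus\eta)
\]
is $\sD$-closed. Since $\partial\omega=0$, we have $\epsilon^*\omega=0$ for the unit map $\epsilon$, and $\omega(\ker ds,\ker dt)=0$ \cite{BCWZ}.

The following conditions are used only in Section \ref{s:sharp}. The groupoid is \emph{quasi-symplectic} if $\dim G_1=2\dim G_0$ and $\ker\omega\cap\ker ds\cap\ker dt=0$ along the units. It is \emph{symplectic} if moreover $\eta=0$ and $\omega$ is non-degenerate. A pre-Hamiltonian space for a quasi-symplectic groupoid is \emph{Hamiltonian} if $\ker\omega_X\cap\ker d\Phi=0$. This is equivalent to the minimal degeneracy condition of \cite{Xu}; see \cite{BC,BCWZ}.

For a quasi-symplectic groupoid let $A=\ker dt|_{G_0}$, and define $\sigma:A\to T^*G_0$ by $\sigma(a)=\epsilon^*\iota_a\omega$. If $a,a'\in A$, then $a'-d\epsilon\,ds(a')\in\ker ds$, so $\omega(a,a')=\langle\sigma(a),ds(a')\rangle$. It follows that
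\begin{equation}\label{eq:dirac}
(ds,\sigma):A\longrightarrow TG_0\oplus T^*G_0
\end{equation}
has isotropic image for the natural symmetric pairing, and that its kernel lies in $\ker\omega\cap\ker ds\cap\ker dt$. So \eqref{eq:dirac} is an isomorphism onto a Lagrangian subbundle $E$.

\section{Holonomy cochains and Dixmier-Douady classes}\label{s:cochains}

\subsection{Circle bundles}

A \emph{fibre coordinate} on a circle bundle $P\to N$ is a $\TT$-equivariant function $z:P\to\TT$. No continuity is required, so fibre coordinates always exist. If $\alpha$ is a connection with curvature $F$, the value of $\alpha-dz\in C^1(P;\TT)$ on a path depends only on the projected path. We obtain the \emph{holonomy cochain} $h=\alpha-dz\in C^1(N;\TT)$, which satisfies $dh=F$. It is compatible with pullbacks and additive under tensor products. The next lemma is a form of the equivalence in \cite{HS,LM}.

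\begin{lemma}\label{l:hol}
\begin{enumerate}
\item Let $h\in C^1(N;\TT)$ and $F\in\Omega^2(N)$ satisfy $dh=F$. Then the set $N\times\TT$, with its second projection $z$, can be made a smooth circle bundle with connection, with holonomy cochain $h$ and curvature $F$.
\item Let $(P,\alpha,z)$ and $(P',\alpha',z')$ over $N$ have holonomy cochains $h$ and $h'$, and let $g\in C^0(N;\TT)$. The fibre preserving map $\psi:P\to P'$ with $z'\psi=z+g$ is smooth and preserves connections if and only if $h=h'+dg$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $\TT$-valued function whose coboundary is a smooth $1$-form is smooth, as one sees by integrating along segments in a chart.

(1) The form $F$ is closed, since $dF$ vanishes as a $\TT$-valued cochain. On a coordinate ball write $F=da$ with $a$ a $1$-form, and then $h=a+d\phi$ with $\phi$ a $\TT$-valued function. Declare $z+\phi$ to be a smooth trivialization, and put $\alpha=a+d(z+\phi)$. On overlaps $d(\phi-\phi')=a'-a$, so the smooth structures and the connections agree.

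(2) Take smooth local sections $e,e'$ of $P,P'$. Then $\psi e=e'+\phi$, where $\phi=ze+g-z'e'$, and
\[
h-h'-dg=e^*\alpha-e'^*\alpha'-d\phi .
\]
The right side vanishes exactly when $\phi$ is smooth and $\psi^*\alpha'=\alpha$.
\end{proof}

\subsection{The Dixmier-Douady class}

Consider the cochain complex of a manifold, of a groupoid, or of $\PPhi$, and write $\sD$ for its differential in each case. A \emph{$\TT$-primitive} of a closed total $3$-form $\zeta$ is a $\TT$-valued $2$-cochain $\bu$ with $\sD\bu=\zeta$. If $\tilde{\bu}$ is a real lift of $\bu$, then $\zeta-\sD\tilde{\bu}$ is an integral cocycle. Its class $\DD(\bu)$ does not depend on the lift, and maps to $[\zeta]$ in real cohomology. The construction is natural and additive. It vanishes on coboundaries and on forms, and for $\zeta=0$ it is the Bockstein homomorphism up to sign. We write $H^2(\RR)/H^2(\ZZ)$ for the cokernel of the coefficient map.

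\begin{lemma}\label{l:prim}
\begin{enumerate}
\item Every integral lift of $[\zeta]$ is the class of a $\TT$-primitive of $\zeta$. Modulo coboundaries, the $\TT$-primitives with a given class form a torsor for $H^2(\RR)/H^2(\ZZ)$.
\item Let $Q\to N$ be a surjective submersion and $\zeta\in\Omega^3(N)$ a closed form. If $h$ is a $\TT$-primitive of $\zeta$ on the groupoid $Q\times_NQ\toto Q$ and $\DD(h)=0$, then $h=B+\delta v$, where $B\in\Omega^2(N)$, $dB=\zeta$, and $v$ is a $\TT$-valued $1$-cochain. The same holds on the manifold $N$ itself.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If an integral cocycle $\mathbf c$ represents the lift, write $\zeta-\mathbf c=\sD\tilde{\bu}$ and reduce modulo $\ZZ$. Two primitives differ by a cocycle. They have the same class exactly when this cocycle lies in the kernel of the Bockstein homomorphism, and that kernel is $H^2(\RR)/H^2(\ZZ)$.

(2) By \eqref{eq:morita}, $\zeta=dB_1$ for a form $B_1$ on $N$. By (1), the class of $h-B_1$ is the reduction of a real class. By \eqref{eq:morita} again, the latter is represented by a closed form $B_2$ on $N$. Take $B=B_1+B_2$.
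\end{proof}

\subsection{Azumaya bundles}\label{ss:az}

An \emph{Azumaya bundle of degree $n$} is a smooth bundle of $C^*$-algebras $\calA\to G_0$ with fibre $M_n(\CC)$. Let $\U(\calA)$ be its bundle of unitary groups. On both $\U(n)$ and the total space of $\U(\calA)$ we have the closed multiplicative $1$-form
\[
\tau=\frac1{2\pi i n}\,\frac{d\det}{\det},
\]
which has integral $1$ over the circle of scalars.

Let $Q\to G_0$ be the principal $\PU(n)$-bundle of $*$-isomorphisms $q$ from $M_n(\CC)$ to the fibres of $\calA$, and write $qu=q\circ\Ad_u$ for $u\in\U(n)$. The \emph{lifting gerbe} \cite{Mu} is the groupoid
\[
\Lambda=Q\times\U(n)\toto Q,\qquad (q,u):q\to qu,\qquad (qu,u')(q,u)=(q,uu').
\]
It is an $S^1$-central extension of $\bQ$ with connection $\tau$. Fix a fibre coordinate $z_\Lambda$ which depends only on $u$ and takes values in $\frac1n\ZZ/\ZZ$ on $\SU(n)$. Then $\tau+\delta z_\Lambda$ descends to a cocycle $\lambda\in C^2(\bQ;\TT)$, with components
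\[
\lambda_0=0,\qquad\lambda_1=\tau-dz_\Lambda,\qquad\lambda_2=\partial z_\Lambda .
\]
We set $\DD(\calA)=\DD(\lambda)\in H^3(\bQ;\ZZ)=H^3(G_0;\ZZ)$.

Up to a universal sign this is the usual DD-class. Indeed, $\tau$ vanishes on $\SU(n)$, so $\lambda$ is pulled back from a $\frac1n\ZZ/\ZZ$-valued cocycle on the nerve of $\PU(n)$ whose value on loops is, up to sign, the monodromy of $\SU(n)\to\PU(n)$. Thus $\pm\lambda$ represents the obstruction to lifting $Q$ to $\SU(n)$, whose Bockstein is the usual class. In particular $n\DD(\calA)=0$.

Serre's theorem \cite[Th\'eor\`eme 1.6]{Gr} states that every torsion class in the third integral cohomology of a finite CW complex is the class of an Azumaya bundle. The same holds on any manifold. A class killed by $m$ is pulled back from a torsion class on $K(\ZZ/m,2)$, the classifying map can be deformed into a finite skeleton, and continuous $\PU(n)$-bundles can be smoothed.

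\section{Equivariant prequantization in finite rank}\label{s:prequant}

In this section $(\GG,\omega\oplus\eta)$ is an arbitrary quasi-presymplectic groupoid and $(X,\omega_X,\Phi)$ is a pre-Hamiltonian space.

\begin{definition}
A \emph{prequantization class} is a lift $c\in H^3(\PPhi;\ZZ)$ of $[\varpi]$. Its \emph{level} is its image in $H^3(\GG;\ZZ)$. We call $X$ \emph{prequantizable} if such a class exists.
\end{definition}

By \cite[Definition 4.1]{K} and the proof of \cite[Proposition 4.4]{K}, these are exactly the relative DD-classes of prequantizations in Krepski's sense. Relative DD-bundles will enter only through their classes.

\begin{definition}\label{d:structure}
Let $\calA\to G_0$ be an Azumaya bundle of degree $n$. A \emph{prequantum structure of rank $n$ over $\calA$} consists of the following.
\begin{enumerate}
\item A Lie groupoid $\bR=(R\toto G_0)$ with a morphism $\pi:R\to G_1$ over the identity of $G_0$ which is a surjective submersion, and an identification $\ker\pi=\U(\calA)$ under which the scalars are central in $\bR$.
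\item A right principal $\U(n)$-bundle $L\to X$ with an $\bR$-action which covers the $\GG$-action and commutes with $\U(n)$. The scalars of $\U(\calA)$ are required to act as the scalars of $\U(n)$.
\item Forms $B\in\Omega^2(G_0)$, $\theta\in\Omega^1(R)$ and $\theta_L\in\Omega^1(L)$. The form $\theta$ restricts to $\tau$ on $\U(\calA)$, the form $\theta_L$ pulls back to $\theta_L+\tau$ under $L\times\U(n)\to L$, and
\begin{equation}\label{eq:curv}
\sD(\theta_L,\theta\oplus B)=\varpi
\end{equation}
in the relative complex of $\bR\ltimes L\to\bR$.
\end{enumerate}
An \emph{isomorphism} consists of diffeomorphisms of $R$ and $L$ that preserve all these data and induce the identity on $\GG$, $X$ and $\U(\calA)$.
\end{definition}

Written out, \eqref{eq:curv} reads
\begin{equation}\label{eq:curv2}
\begin{gathered}
dB=\eta,\qquad d\theta=\partial B-\omega,\qquad\partial\theta=0,\\
d\theta_L=-(\omega_X+\Phi^*B),\qquad\partial\theta_L=-\theta .
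\end{gathered}
\end{equation}
For $n=1$ the forms $\theta$ and $\theta_L$ are connections, and up to sign conventions we recover \cite[Definitions 4.1 and 4.2]{LGX}.

A structure can be \emph{twisted} by a circle bundle $P\to G_0$ with a connection $\alpha$ of curvature $F$. Taking tensor products over the scalars, one replaces $(R,L,B,\theta,\theta_L)$ by
\[
(t^*P\otimes R\otimes s^*P^{-1},\ \ \Phi^*P\otimes L,\ \ B-F,\ \ \theta+t^*\alpha-s^*\alpha,\ \ \theta_L+\Phi^*\alpha).
\]

\subsection{Structures of rank one}

Given a structure of rank one, choose fibre coordinates $z_R$ and $z_L$. The cochain $(\theta_L,\theta\oplus B)+\sD(z_L,z_R)$ descends to a cochain $\bu=(k,h)\in C^2(\PPhi;\TT)$, with components
\begin{align*}
h_0&=B,\qquad h_1=\theta-dz_R, & h_2&=z_R(r)+z_R(r')-z_R(rr'),\\
k_0&=\theta_L-dz_L, & k_1&=z_L(r\cdot l)-z_L(l)-z_R(r).
\end{align*}
Smooth simplices lift to principal bundles, so \eqref{eq:curv} implies $\sD\bu=\varpi$.

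\begin{lemma}\label{l:rankone}
This construction is a bijection from isomorphism classes of rank one structures with fibre coordinates to $\TT$-primitives $(k,h)$ of $\varpi$ for which $h_0$ is a differential form.
\end{lemma}

\begin{proof}
If two structures give the same cochain, the maps matching their fibre coordinates respect products and actions. By Lemma \ref{l:hol}(2) they are smooth and preserve connections.

Now let $(k,h)$ be a primitive with $h_0=B$ a form. The equation $\sD(k,h)=\varpi$ says that $dB=\eta$ and
\begin{align}
dh_1&=\partial B-\omega, & dk_0&=-(\omega_X+\Phi^*B),\label{eq:a}\\
\partial h_1&=-dh_2, & \partial k_0+\PPhi^*h_1&=dk_1,\label{eq:b}\\
\partial h_2&=0, & \partial k_1+\PPhi^*h_2&=0.\label{eq:c}
\end{align}
By \eqref{eq:a} and Lemma \ref{l:hol}(1), $h_1$ and $k_0$ make $R=G_1\times\TT$ and $L=X\times\TT$ into smooth circle bundles, with connections $\theta$ and $\theta_L$ whose curvatures are as in \eqref{eq:curv2}. Define
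\begin{align*}
(g,a)(g',a')&=(gg',\ a+a'-h_2(g,g')),\\
(g,a)\cdot(x,a')&=(g\cdot x,\ a+a'+k_1(g,x)).
\end{align*}
Both associativity laws follow from \eqref{eq:c}. By \eqref{eq:b} and Lemma \ref{l:hol}(2), the corresponding maps
\[
\partial_2^*R\otimes\partial_0^*R\to\partial_1^*R,\qquad \PPhi^*R\otimes\partial_0^*L\to\partial_1^*L
\]
are smooth and preserve connections. So the product and the action are smooth, $\partial\theta=0$, and $\partial\theta_L=-\theta$.

Since $\partial h_2=0$, the elements $(e,h_2(e,e))$ with $e$ a unit of $\GG$ are units of $R$. They act on $L$ by idempotent bijections of the fibres, hence trivially. Each element over $g$ has a unique inverse over $g^{-1}$. In smooth local trivializations the product is addition plus a smooth function, so the unit and inverse maps are smooth. We have obtained a structure with cochain $(k,h)$.
\end{proof}

\subsection{Reduction to rank one}

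Let $\calA$, $Q$ and $\Lambda$ be as in Section \ref{ss:az}. We call a rank one structure $(\tilde R,L,B,\tilde\theta,\theta_L)$ for the $\GG[Q]$-space $X[Q]$ \emph{marked} if $B$ is pulled back from $G_0$, and we are given an isomorphism $j:\Lambda\to\tilde R|_{\bQ}$ of central extensions with $j^*\tilde\theta=\tau$.

\begin{lemma}\label{l:marked}
Prequantum structures over $\calA$ are equivalent to marked rank one structures for $X[Q]$. The equivalence commutes with twisting by circle bundles on $G_0$.
\end{lemma}

\begin{proof}
We first note that a Lie group homomorphism $\U(n)\to\U(n)$ fixing the scalars is an inner automorphism. For $n\geq2$ it is nontrivial on both $\SU(n)$ and the centre, so its kernel is discrete, hence central, hence trivial. It is therefore an automorphism. An outer automorphism of $\SU(n)$ exists only for $n\geq 3$, and it inverts the centre, so ours is inner. Consequently $Q$ is also the bundle of isomorphisms from $\U(n)$ to the fibres of $\U(\calA)$ that fix the scalars.

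Suppose given a structure over $\calA$. Then $\bR$ acts on $Q$ by $r\cdot q=\Ad_r\circ q$. Let $\tilde R$ be the action groupoid. The map $(r,q)\mapsto(r\cdot q,\pi(r),q)$ is an equivariant map from a principal $\U(n)$-bundle to a principal $\PU(n)$-bundle over $G_1\times_{G_0}Q$. Thus it makes $\tilde R$ an $S^1$-central extension of $\GG[Q]$. By the first paragraph, each $l\in L$ determines a unique $q_l\in Q$ such that
\[
q_l(u)\cdot l=lu\qquad\text{for all }u\in\U(n).
\]
We have $q_{lu}=q_lu$ and $q_{r\cdot l}=r\cdot q_l$. So $L$ is a circle bundle over $X[Q]$ on which $\tilde R$ acts. The pullback $\tilde\theta$ of $\theta$ is a connection, because $\theta$ is multiplicative and restricts to $\tau$. Equation \eqref{eq:curv} persists, and $j(q,u)=(q(u),q)$ is a marking.

Conversely, suppose given a marked structure. For $l\in L$ lying over $q\in Q$, and for an arrow $r:q\to q'$ of $\tilde R$, set
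\[
lu=j(q,u)\cdot l,\qquad r^u=j(q',u)\,r\,j(q,u)^{-1}.
\]
The first formula extends the circle action on $L$ and covers the principal $\PU(n)$-action on $X[Q]$. It therefore makes $L\to X$ a principal $\U(n)$-bundle. The second defines an action of $\PU(n)$ by automorphisms of $\tilde R$, covering the principal action on $Q$. The quotient $R=\tilde R/\PU(n)$ is a Lie groupoid over $G_0$, with $\tilde R\cong R\times_{G_0}Q$. It is an extension of $\GG$ with kernel $\Lambda/\PU(n)=\U(\calA)$. Since $r^u\cdot(lu)=(r\cdot l)u$, it acts on $L$ and commutes with $\U(n)$.

As $\partial\tilde\theta=0$, the pullback of $\tilde\theta$ under $(r,u)\mapsto r^u$ is $\tau+\tilde\theta-\tau=\tilde\theta$. Hence $\tilde\theta$ descends to a form $\theta$ on $R$, which restricts to $\tau$ on $\U(\calA)$. As $\partial\theta_L=-\tilde\theta$, the pullback of $\theta_L$ under $(l,u)\mapsto lu$ is $\theta_L+\tau$. The equations \eqref{eq:curv2} descend.

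The formulas show that the two constructions are mutually inverse up to natural isomorphism, and that they commute with twisting.
\end{proof}

\subsection{The comparison theorem}

By the two lemmas, a structure over $\calA$ and a choice of fibre coordinates determine a $\TT$-primitive $\bu$ of $\varpi$ on $\PPhi[Q]$. Another choice alters $\bu$ by a coboundary. We define the \emph{class} of the structure to be
\[
\DD(\bu)\in H^3(\PPhi[Q];\ZZ)=H^3(\PPhi;\ZZ).
\]

\begin{theorem}\label{t:main}
Let $(\GG,\omega\oplus\eta)$ be a quasi-presymplectic groupoid, $(X,\omega_X,\Phi)$ a pre-Hamiltonian $\GG$-space, and $\calA\to G_0$ an Azumaya bundle of degree $n$. Let $c\in H^3(\PPhi;\ZZ)$.
\begin{enumerate}
\item There is a prequantum structure over $\calA$ with class $c$ if and only if $c$ is a prequantization class and $c|_{G_0}=\DD(\calA)$.
\item In that case, the structures over $\calA$ with class $c$, up to isomorphism and twisting, form a torsor for $H^2(\PPhi;\RR)/H^2(\PPhi;\ZZ)$.
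\item For each of them, $n\theta_L$ descends to a connection on $\det L=L/\SU(n)$ whose $\bR$-equivariant curvature form is
\[
-n\big((\omega_X+\Phi^*B)\oplus\Phi^*\theta\big)\in\Omega^2(\bR\ltimes X).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Call a $\TT$-primitive $(k,h)$ of $\varpi$ on $\PPhi[Q]$ \emph{normalized} if
\[
h|_{\bQ}=\lambda+B\qquad\text{for some }B\in\Omega^2(G_0).
\]
A marked structure, with fibre coordinates satisfying $z_{\tilde R}\circ j=z_\Lambda$, has a normalized primitive. Conversely, a normalized primitive has $h_0=B$, so it comes from a rank one structure by Lemma \ref{l:rankone}. Let $j:\Lambda\to\tilde R|_{\bQ}$ be the map that matches fibre coordinates. It is multiplicative because $h_2|_{\bQ}=\lambda_2$. It is smooth and preserves connections by Lemma \ref{l:hol}(2), because $h_1|_{\bQ}=\lambda_1$. By Lemma \ref{l:marked}, normalized primitives therefore correspond to isomorphism classes of structures over $\calA$ equipped with such fibre coordinates.

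The class of a normalized primitive lifts $[\varpi]$, and its restriction to $G_0$ is $\DD(\lambda+B)=\DD(\calA)$. This proves necessity.

For sufficiency, use Lemma \ref{l:prim}(1) to choose a primitive $\bu=(k,h)$ on $\PPhi[Q]$ with class $c$. Since $\epsilon^*\omega=0$, the cochain $h|_{\bQ}-\lambda$ is a primitive of $\eta$ on $\bQ$. Its class is $c|_{G_0}-\DD(\calA)=0$. By Lemma \ref{l:prim}(2),
\[
h|_{\bQ}=\lambda+B+\delta v,\qquad v=v_0\oplus v_1\in C^1(Q;\TT)\oplus C^0(Q\times_{G_0}Q;\TT).
\]
Extend the function $v_1$ by zero to all arrows of $\GG[Q]$. Then $\bu-\sD(0,v)$ is normalized and has class $c$.
\end{proof}

\begin{proof}[Proof of (2)]
A change of fibre coordinates alters a normalized primitive by $\sD(w,v_1)$. Here $w$ is any $\TT$-valued function on $X[Q]$, and $v_1$ is any $\TT$-valued function on the arrows of $\GG[Q]$ that vanishes on $\bQ$. Twisting by a bundle with holonomy cochain $e\in C^1(G_0;\TT)$ replaces $k_0,h_1,h_0$ by $k_0+\Phi^*e$, $h_1-\partial e$, $h_0-de$. In other words, it subtracts $\sD(0,e)$.

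We thus have a map from structures of class $c$, modulo isomorphism and twisting, to primitives of class $c$, modulo coboundaries. The proof of (1) shows that it is onto. By Lemma \ref{l:prim}(1) and \eqref{eq:morita}, it remains to prove that it is injective.

Let $\bu,\bu'$ be normalized, with forms $B,B'$, and suppose $\bu-\bu'=\sD(w,v)$. Then $\delta(v|_{\bQ})=B-B'$. By \eqref{eq:morita} with coefficients in $\TT$, we have $B-B'=de$ for some $e\in C^1(G_0;\TT)$, and $v|_{\bQ}-e$ is a cocycle on $\bQ$. By \eqref{eq:morita} again, after adding a cocycle to $e$ we have $v|_{\bQ}-e=\delta\phi$ with $\phi\in C^0(Q;\TT)$. Replacing $(w,v)$ by $(w,v)-\sD(0,\phi)$, we may assume that $v=e\oplus v_1$ with $v_1|_{\bQ}=0$. By Lemma \ref{l:hol}(1), $e$ is the holonomy cochain of a circle bundle with connection on $G_0$. Hence
\[
\bu'=\bu-\sD(0,e)-\sD(w,v_1)
\]
arises from $\bu$ by a twist followed by a change of fibre coordinates.
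\end{proof}

\begin{proof}[Proof of (3)]
By Definition \ref{d:structure}(3), $\theta_L$ is basic for $\SU(n)$, and $n\theta_L$ has integral $1$ over the fibres of $\det L$. The equivariant curvature form of this connection is $\delta(n\theta_L)$, which is computed by \eqref{eq:curv2}.
\end{proof}

\begin{corollary}\label{c:exact}
Let $(X,\omega_X,\Phi)$ be a pre-Hamiltonian space for a quasi-presymplectic groupoid.
\begin{enumerate}
\item A prequantization class $c$ is realized by a prequantization in the sense of Laurent-Gengoux and Xu if and only if $c|_{G_0}=0$. It is realized in some finite rank if and only if $c|_{G_0}$ is torsion.
\item Suppose $H_2(G_0;\ZZ)$ is finitely generated. Then $X$ has a prequantum structure of finite rank if and only if $\eta$ is exact and $X$ is prequantizable. In that case every prequantization class is realized.
\item Let $Q$ be the disjoint union of a countable cover of $G_0$ by balls. Whether or not $\eta$ is exact, every prequantization class is realized in rank one on $X[Q]$.
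\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{t:main}(1), Serre's theorem, and the relation $n\DD(\calA)=0$. For (2), any structure has $dB=\eta$. Conversely, if $\eta$ is exact then $c|_{G_0}$ lies in the kernel of $H^3(G_0;\ZZ)\to H^3(G_0;\RR)$, which is the finite group $\operatorname{Ext}(H_2(G_0;\ZZ),\ZZ)$. For (3), apply (1) to $\GG[Q]$, using $H^3(Q;\ZZ)=0$.
\end{proof}

\begin{remark}
The hypothesis of \cite[Theorem 4.7]{K} implies $c|_{G_0}=0$. Its two conclusions follow from parts (1) and (3) of Theorem \ref{t:main} with $n=1$. The forms called $\beta_0$ and $\theta$ there correspond to our $-B$ and $-\theta$.
\end{remark}

\section{Sharpness for Hamiltonian spaces}\label{s:sharp}

From now on $(\GG,\omega\oplus\eta)$ is quasi-symplectic, $G_0$ is connected, and $E$ is the Lagrangian subbundle of Section \ref{ss:qs}. We construct Hamiltonian spaces on which the class $c|_{G_0}$ cannot be changed by changing the prequantization.

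\subsection{Induced spaces}

Let $f:Y\to G_0$ be a submersion, and let $\beta\in\Omega^2(Y)$ satisfy $d\beta=f^*\eta$. Put
\begin{equation}\label{eq:induced}
X=\{(g,y)\in G_1\times Y\mid s(g)=f(y)\},\quad \Phi(g,y)=t(g),\quad\omega_X=\omega-\beta .
\end{equation}
The groupoid acts freely and properly on $X$ by left multiplication, with quotient $Y$. We have $d\omega_X=-\Phi^*\eta$, and multiplicativity of $\omega$ gives $\partial\omega_X=-\PPhi^*\omega$. So $X$ is pre-Hamiltonian. The quotient map has the section $i(y)=(\epsilon(f(y)),y)$, which satisfies $\Phi i=f$ and $i^*\omega_X=-\beta$.

We call $\beta$ \emph{transverse to $E$} if, for all $v\in T_yY$ and $\xi\in T^*_{f(y)}G_0$,
\begin{equation}\label{eq:trans}
(df(v),\xi)\in E\ \text{ and }\ \iota_v\beta=f^*\xi\quad\Longrightarrow\quad v=0\ \text{ and }\ \xi=0 .
\end{equation}
This condition is open in $y$, since it asks that a map of vector bundles be injective.

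\begin{lemma}\label{l:ham}
If $\beta$ is transverse to $E$, then $X$ is Hamiltonian.
\end{lemma}

\begin{proof}
The action map $G_1\times_{G_0}X\to X$ is a submersion, and it pulls $\omega_X$ back to $\omega+\omega_X$. Applying this to tangent vectors of the form $(0,w)$ shows that $\ker\omega_X\cap\ker d\Phi$ is invariant under the action. So it suffices to consider the points $i(y)$.

There a vector in $\ker d\Phi$ is a pair $(a,v)$ with $a\in A$ and $ds(a)=df(v)$. If it also lies in $\ker\omega_X$, pairing it with the image of $di$ gives $\iota_v\beta=f^*\sigma(a)$. By \eqref{eq:trans}, $v=0$ and $\sigma(a)=0$. Since \eqref{eq:dirac} is injective, $a=0$.
\end{proof}

\begin{lemma}\label{l:rigid}
Let $h\in C^2(\GG;\TT)$ be a $\TT$-primitive of $\omega\oplus\eta$ with class $\ell$. Suppose that $f^*h_0-\beta$ is a $\TT$-valued coboundary, and that $f^*$ is injective on $H^2(G_0;\TT)$. Then $X$ has a prequantization class of level $\ell$, and every prequantization class $c$ of $X$ satisfies $c|_{G_0}=\ell|_{G_0}$.
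\end{lemma}

\begin{proof}
The groupoid $\GG\ltimes X$ is isomorphic to $X\times_YX\toto X$. By Morita invariance, $i^*:H^2(\GG\ltimes X;\TT)\to H^2(Y;\TT)$ is an isomorphism. It sends the class of the cocycle $\PPhi^*h+\omega_X$ to $[f^*h_0-\beta]=0$. Hence $\PPhi^*h+\omega_X=-\delta k$ for some $k$, and $(k,h)$ is a primitive of $\varpi$ of level $\ell$.

Let $c$ be any prequantization class, and let $(k',h')$ be a primitive with class $c$. Then $\Phi^*h_0'+\omega_X=-dk'_0$, so $f^*h_0'-\beta$ is a coboundary. The cocycle $h_0'-h_0$ therefore becomes a coboundary on $Y$, and so is one on $G_0$. Thus $c|_{G_0}=\DD(h_0')=\DD(h_0)=\ell|_{G_0}$.
\end{proof}

\subsection{Construction of transverse forms}

The projection of $E$ to $TG_0$ need not have constant rank. We first solve the pointwise problem over a $2$-skeleton, ignoring the equation $d\beta=f^*\eta$, and then restore that equation by adding variables.

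We use Michael's selection theorem \cite[Theorem 1.2]{Mi}: a lower semicontinuous map from a paracompact space of dimension at most $r+1$ to an equi-locally $r$-connected family of nonempty closed $r$-connected subsets of a complete metric space has a continuous selection. The fibres of a submersion are closed, vary lower semicontinuously, and are equi-locally contractible. So a submersion with nonempty, connected, simply connected fibres has a continuous section over any $2$-dimensional subpolyhedron of its base.

\begin{proposition}\label{p:thicken}
Let $K$ be the $2$-skeleton of a smooth triangulation of $G_0$, and let $B_0$ be a $2$-form on an open neighbourhood $O$ of $K$. There are a connected manifold $Y$, a submersion $f:Y\to O$ with a continuous section over $K$, and a $1$-form $\gamma$ on $Y$, such that $f^*B_0+d\gamma$ is transverse to $E$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We find a vector bundle $V\to G_0$ and, with $W=TG_0\oplus V$, a smooth section $b$ of $\wedge^2W^*$ near $K$ whose graph $\{(w,\iota_wb)\}$ meets $E\oplus V\subset W\oplus W^*$ only in zero.

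We use the description of Lagrangian subspaces by pure spinors (see \cite{ABM}). At a point of $G_0$, let $\Delta$ be the projection of $E$ to the tangent space. There is a $2$-form $\varepsilon$ on the tangent space such that
\[
E=\{(w,\xi)\mid w\in\Delta,\ (\xi-\iota_w\varepsilon)|_\Delta=0\}.
\]
Let $\nu$ span the top exterior power of the annihilator of $\Delta$. The exterior forms $\varphi$ with $\iota_w\varphi+\xi\wedge\varphi=0$ for all $(w,\xi)\in E$ are the multiples of $e^{-\varepsilon}\wedge\nu$. These lines form a smooth line subbundle $S\subset\wedge T^*G_0$. In particular the parity of $\dim\Delta$ is constant on $G_0$.

Take $V=(S^*\otimes\det T^*G_0)\oplus\RR^r$, with $r\in\{1,2\}$ chosen so that $\Delta'=\Delta\oplus V$ has even dimension. Then $\det W^*\cong S$. For $b\in\wedge^2W^*$, the map
\[
S\longrightarrow\det W^*\cong S,\qquad\varphi\longmapsto(e^b\wedge\varphi)_{\mathrm{top}}
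\]
is multiplication by a real number $\Pf(b)$. This defines a smooth function on the total space of $\wedge^2W^*$. At a point where $\dim\Delta'=2p$, we have
\[
(e^b\wedge e^{-\varepsilon}\wedge\nu)_{\mathrm{top}}=\frac1{p!}(b-\varepsilon)^p\wedge\nu .
\]
So $\Pf(b)\neq0$ exactly when $b-\varepsilon$ is non-degenerate on $\Delta'$, that is, when the graph of $b$ meets $E\oplus V$ only in zero.

Let $\calU=\{\Pf>0\}$. A fibre of the submersion $\calU\to G_0$ is the product of a vector space and the space of symplectic forms on $\Delta'$ inducing a given orientation. It is homotopy equivalent to $\operatorname{SO}(2p)/\U(p)$, where $p\geq1$, so it is nonempty, connected and simply connected. By Michael's theorem, $\calU$ has a continuous section over $K$. Extend it to a continuous section of $\wedge^2W^*$. Near $K$ the extension lies in the open set $\calU$, and a close enough smooth approximation is the required $b$. Shrink $O$ so that $b$ is defined on $O$.

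\emph{Step 2.} The bundle $W^*$ is spanned by finitely many global sections. Regarding $B_0$ as a section of $\wedge^2W^*$, we can therefore write
\[
B_0-b=\sum_{j=1}^J\alpha_j\wedge\alpha_j',\qquad\alpha_j,\alpha_j'\in\Gamma(O,W^*).
\]
Along the zero section, the tangent bundle of the total space of $V|_O$ is $W$. Extend $\alpha_j$ and $\alpha_j'$ to $1$-forms on this total space. Let $Y'=V|_O\times\RR^{2J}$, with coordinates $x_j,y_j$ on the last factor and projection $f:Y'\to O$. Set
\[
\gamma=\sum_j(x_j\,dy_j+x_j\alpha_j'-y_j\alpha_j),\qquad\beta=f^*B_0+d\gamma .
\]
Along the zero section of $Y'\to O$, where $TY'=W\oplus\RR^{2J}$, this gives
\[
\beta=b+\sum_j(dx_j+\alpha_j)\wedge(dy_j+\alpha_j').
\]

Suppose $(v,\xi)$ satisfies the hypotheses of \eqref{eq:trans} at such a point, and let $w$ be the $W$-component of $v$. Evaluating $\iota_v\beta=f^*\xi$ on $\partial/\partial x_j$ and $\partial/\partial y_j$ gives
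\[
(dx_j+\alpha_j)(v)=(dy_j+\alpha_j')(v)=0 .
\]
Hence $\iota_wb=\xi$. Since $(w,\xi)\in E\oplus V$, Step 1 yields $w=0$ and $\xi=0$, and then the last display yields $v=0$. So \eqref{eq:trans} holds on an open set containing the zero section. Let $Y$ be the component of this open set that contains the connected set $K$.
\end{proof}

\subsection{Prescribing the class on the units}

\begin{theorem}\label{t:sharp}
Let $(\GG,\omega\oplus\eta)$ be a quasi-symplectic groupoid with $G_0$ connected.
\begin{enumerate}
\item For every integral lift $\ell\in H^3(\GG;\ZZ)$ of $[\omega\oplus\eta]$ there is a Hamiltonian $\GG$-space $X$ which has a prequantization class of level $\ell$, and all of whose prequantization classes $c$ satisfy $c|_{G_0}=\ell|_{G_0}$. The action is free and proper, with connected quotient.
\item Suppose $(\GG,\omega)$ is symplectic and $G_0$ is compact. There is $\kappa_0>0$ such that, for all $\kappa\geq\kappa_0$ and every integral lift $\ell$ of $[\kappa\omega]$, statement (1) holds for $(\GG,\kappa\omega)$ with compact quotient. If $G_1$ is compact, so is $X$.
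\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Choose a $\TT$-primitive $h$ of $\omega\oplus\eta$ with class $\ell$. Let $K$ be the $2$-skeleton of a smooth triangulation of $G_0$, and let $O$ be an open neighbourhood that deformation retracts onto $K$. Since $H^3(O;\ZZ)=0$, Lemma \ref{l:prim}(2) gives $h_0|_O=B_0+de$, where $B_0$ is a form with $dB_0=\eta$.

Apply Proposition \ref{p:thicken}, put $\beta=f^*B_0+d\gamma$, and let $X$ be the space \eqref{eq:induced}. It is Hamiltonian by Lemma \ref{l:ham}. We have $f^*h_0-\beta=d(f^*e-\gamma)$. The restriction $H^2(G_0;\TT)\to H^2(K;\TT)$ is injective and factors through $f^*$, so $f^*$ is injective. Now apply Lemma \ref{l:rigid}.
\end{proof}

\begin{proof}[Proof of (2)]
We adapt Thurston's construction of symplectic forms on fibrations \cite{Th}. Choose Azumaya bundles whose classes generate the finite torsion subgroup of $H^3(G_0;\ZZ)$. Let $f:Y\to G_0$ be the fibre product of the associated bundles of complex projective spaces. Then $Y$ is compact and connected, and has three further properties.

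First, the fibres are simply connected, so $f^*$ is injective on $H^2(G_0;\TT)$.

Second, $f^*$ kills the torsion of $H^3(G_0;\ZZ)$. Indeed, over its projective bundle a $\PU(n)$-bundle reduces to the stabilizer of a point of $\CC P^{n-1}$, and this subgroup lifts to $\U(n)$. By the Bockstein sequence, $f^*H^2(G_0;\TT)$ lies in the compact torus $H^2(Y;\RR)/H^2(Y;\ZZ)$.

Third, $Y$ has a closed $2$-form $\beta_Y$ with integral periods that is non-degenerate on the fibres. One may take the curvature of a connection on the determinant of the complex vertical tangent bundle which restricts to the invariant connection on each fibre.

In a finite dimensional space of closed $2$-forms on $Y$, choose a compact set $\mathcal C$ that maps onto the above torus. After translating $\mathcal C$ by a large integer multiple of $\beta_Y$, all its members are non-degenerate on the fibres.

Since $\omega$ is non-degenerate, $\sigma$ is invertible. Put $\Pi=ds\circ\sigma^{-1}$. The Lagrangian subbundle of $(\GG,\kappa\omega)$ is $E_\kappa=\{(\kappa^{-1}\Pi\xi,\xi)\}$, and $\beta$ is transverse to it exactly when
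\[
(v,\xi)\longmapsto\big(df(v)-\kappa^{-1}\Pi\xi,\ \ \iota_v\beta-f^*\xi\big)
\]
is injective. With $\kappa^{-1}$ replaced by $0$, this map is injective for all $\beta\in\mathcal C$, by non-degeneracy on the fibres. By compactness of $Y\times\mathcal C$, it is injective for all $\beta\in\mathcal C$ once $\kappa\geq\kappa_0$.

Given such a $\kappa$ and a lift $\ell$, choose a $\TT$-primitive $h$ of $\kappa\omega$ with class $\ell$. As $\eta=0$, the cochain $h_0$ is a cocycle, and some $\beta\in\mathcal C$ represents $f^*[h_0]$. Lemmas \ref{l:ham} and \ref{l:rigid} apply to the resulting space $X$, which is closed in $G_1\times Y$.
\end{proof}

\begin{corollary}\label{c:sharp}
Let $(\GG,\omega\oplus\eta)$ be a quasi-symplectic groupoid with $G_0$ connected, and let $n\geq1$. The following are equivalent.
\begin{enumerate}
\item Every prequantizable pre-Hamiltonian $\GG$-space has a prequantum structure of rank $n$.
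\item Every prequantizable Hamiltonian $\GG$-space has one.
\item Every integral lift of $[\omega\oplus\eta]$ restricts on $G_0$ to the class of an Azumaya bundle of degree $n$.
\end{enumerate}
In particular, the definitions of \cite{LGX} and \cite{K} give the same prequantizable Hamiltonian $\GG$-spaces if and only if every integral lift of $[\omega\oplus\eta]$ vanishes on $G_0$.
\end{corollary}

\begin{proof}
Theorem \ref{t:main}(1) gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial. For (2)$\Rightarrow$(3), apply Theorem \ref{t:main}(1) to the spaces of Theorem \ref{t:sharp}(1).
\end{proof}

The first example below shows that no fixed rank suffices in Corollary \ref{c:exact}(2). The second shows that its finiteness hypothesis cannot be dropped.

\begin{example}[Fundamental groupoids]\label{eg:compact}
Let $m\geq2$. Every finitely presented group is the fundamental group of a closed symplectic $4$-manifold \cite{Go}, so there is such a manifold $N$ with $\pi_1(N)=\ZZ/m$. Let $M=N\times N$, with product symplectic form $\omega_M$ and fundamental group $\Gamma=(\ZZ/m)^2$. The fundamental groupoid $\GG$ of $M$, with $\omega=s^*\omega_M-t^*\omega_M$, is a compact symplectic groupoid with simply connected source fibres. Since $\kappa\omega=\delta(\kappa\omega_M)$, the groupoid $(\GG,\kappa\omega)$ is itself prequantized in the sense of \cite{LGX} by the trivial extension.

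Let $x_1,x_2\in H^1(\Gamma;\ZZ/m)$ be the two projections. Put
\[
a=\tfrac1m\,x_1\cup x_2\in H^2(\Gamma;\TT)=H^2(\GG;\TT),
\]
and let $\ell$ be its Bockstein, an integral lift of $[\kappa\omega]=0$. If the loop $\rho$ generates $\pi_1(N)$, then the torus $\rho\times\rho$ is a torsion class in $H_2(M;\ZZ)$ on which $a$ takes a value of order $m$. Reductions of real classes vanish on torsion, so $\ell|_M$ has order $m$.

For large $\kappa$, Theorem \ref{t:sharp}(2) gives a compact connected Hamiltonian $(\GG,\kappa\omega)$-space that is prequantizable in the sense of \cite{K}. It has prequantum structures of finite rank by Corollary \ref{c:exact}. By Theorem \ref{t:main}, the rank $n$ of any of them satisfies $n\,\ell|_M=0$, so $m$ divides $n$. In particular the space has no prequantization in the sense of \cite{LGX}, for any central extension of $\GG$.
\eoe
\end{example}

\begin{example}[Cotangent bundles]
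Let $M$ be the infinite connected sum of the $4$-manifolds $L(m,1)\times S^1$, $m\geq2$, where $L(m,1)$ is a lens space. Then $H_2(M;\ZZ)=\bigoplus_m\ZZ/m$, so the kernel of $H^3(M;\ZZ)\to H^3(M;\RR)$ is $\prod_m\ZZ/m$. Choose an element $\ell_0$ of infinite order in this kernel.

Let $\GG$ be the symplectic groupoid $T^*M\toto M$ given by fibrewise addition. The Liouville form is multiplicative, so $[\omega]=0$. The pullback of $\ell_0$ along $\GG\to M$ is thus an integral lift of $[\omega]$ that restricts to $\ell_0$. By Theorem \ref{t:sharp}(1) and Corollary \ref{c:exact}(1), some prequantizable Hamiltonian $\GG$-space has no prequantum structure of finite rank, although $\eta=0$.
\eoe
\end{example}

\begin{remark}
The spaces in Theorem \ref{t:sharp}(1) are in general not compact. We have obtained compact ones only for symplectic groupoids and large $\kappa$, and we do not know whether they exist for every compact quasi-symplectic groupoid.
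\end{remark}

\begin{thebibliography}{99}

\bibitem{ABM} A.~Alekseev, H.~Bursztyn, and E.~Meinrenken. Pure spinors on Lie groups. \emph{Ast\'erisque}, 327:131--199, 2009.

\bibitem{Be} K.~Behrend. Cohomology of stacks. In \emph{Intersection theory and moduli}, ICTP Lecture Notes XIX, 2004.

\bibitem{BX} K.~Behrend and P.~Xu. Differentiable stacks and gerbes. \emph{J. Symplectic Geom.}, 9:285--341, 2011.

\bibitem{BCMMS} P.~Bouwknegt, A.~Carey, V.~Mathai, M.~Murray, and D.~Stevenson. Twisted $K$-theory and $K$-theory of bundle gerbes. \emph{Comm. Math. Phys.}, 228:17--45, 2002.

\bibitem{BC} H.~Bursztyn and M.~Crainic. Dirac structures, momentum maps, and quasi-Poisson manifolds. In \emph{The breadth of symplectic and Poisson geometry}, Progr. Math. 232. Birkh\"auser, 2005.

\bibitem{BCWZ} H.~Bursztyn, M.~Crainic, A.~Weinstein, and C.~Zhu. Integration of twisted Dirac brackets. \emph{Duke Math. J.}, 123:549--607, 2004.

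\bibitem{CS} J.~Cheeger and J.~Simons. Differential characters and geometric invariants. In \emph{Geometry and topology}, Lecture Notes in Math. 1167. Springer, 1985.

\bibitem{Go} R.~Gompf. A new construction of symplectic manifolds. \emph{Ann. of Math.}, 142:527--595, 1995.

\bibitem{Gr} A.~Grothendieck. Le groupe de Brauer I. In \emph{Dix expos\'es sur la cohomologie des sch\'emas}. North-Holland, 1968.

\bibitem{HS} M.~Hopkins and I.~Singer. Quadratic functions in geometry, topology, and M-theory. \emph{J. Differential Geom.}, 70:329--452, 2005.

\bibitem{K} D.~Krepski. Groupoid equivariant prequantization. arXiv:1611.04711, 2016.

\bibitem{KW} D.~Krepski and J.~Watts. Differential cocycles and Dixmier-Douady bundles. arXiv:1705.01162, 2017.

\bibitem{LGX} C.~Laurent-Gengoux and P.~Xu. Quantization of pre-quasi-symplectic groupoids and their Hamiltonian spaces. In \emph{The breadth of symplectic and Poisson geometry}, Progr. Math. 232. Birkh\"auser, 2005. arXiv:math/0311154.

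\bibitem{LM} E.~Lerman and A.~Malkin. Differential characters as stacks and prequantization. \emph{J. G\"okova Geom. Topol.}, 2:14--39, 2008.

\bibitem{Me} E.~Meinrenken. Twisted $K$-homology and group-valued moment maps. \emph{Int. Math. Res. Not.}, 2012(20):4563--4618, 2012.

\bibitem{Mi} E.~Michael. Continuous selections II. \emph{Ann. of Math.}, 64:562--580, 1956.

\bibitem{Mu} M.~Murray. Bundle gerbes. \emph{J. London Math. Soc.}, 54:403--416, 1996.

\bibitem{SS} Y.~Savelyev and E.~Shelukhin. $K$-theoretic invariants of Hamiltonian fibrations. arXiv:1508.06793, 2015.

\bibitem{Th} W.~Thurston. Some simple examples of symplectic manifolds. \emph{Proc. Amer. Math. Soc.}, 55:467--468, 1976.

\bibitem{Xu} P.~Xu. Momentum maps and Morita equivalence. \emph{J. Differential Geom.}, 67:289--333, 2004.

\end{thebibliography}

\end{document}
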